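\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\RT}{\mathbf{R}^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Planar Sobolev $L^m_p$-extension domains\\ and holomorphic test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Math Subject Classification} 46E35, 30C35.\\
{\it Key Words and Phrases} Sobolev extension domain, subhyperbolic metric, conformal map, hyperbolic geodesic.}}

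\begin{abstract}
Shvartsman and Zobin proved that, for $p>2$ and $m\ge1$, a bounded simply connected planar domain has the $L^m_p$-extension property exactly when it is $\frac{p-2}{p-1}$-subhyperbolic. We give a short, self-contained proof of both implications.

For the necessity we test the extension property on one holomorphic function, obtained from a conformal map of a strip by convolution with a Gaussian. The same function serves for every $m$, and no decomposition of the domain is needed. The proof also covers unbounded domains, shows that hyperbolic geodesics satisfy the curve condition, and lowers the exponent in the quantitative form of the necessity from $\frac{3p}{p-1}$ to $\frac{p}{p-1}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main definitions and main results}

We identify $\RT$ with the complex plane. For a domain $\Omega\subset\RT$, $m\in\N$ and $1<p<\infty$, let $L^m_p(\Omega)$ be the space of locally integrable functions $f$ on $\Omega$ with
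$$
\|f\|_{L^m_p(\Omega)}:=\sum_{|\nu|=m}\|\partial^\nu f\|_{L_p(\Omega)}<\infty ,
$$
the derivatives being distributional. Let $E_{m,p}(\Omega)$ be the infimum of the numbers $\theta\ge1$ such that each $f\in L^m_p(\Omega)$ is the restriction of some $F\in L^m_p(\RT)$ with $\|F\|_{L^m_p(\RT)}\le\theta\|f\|_{L^m_p(\Omega)}$. If there is no such $\theta$ we put $E_{m,p}(\Omega)=\infty$. When $E_{m,p}(\Omega)$ is finite, $\Omega$ is called a {\it Sobolev $L^m_p$-extension domain}.

Our purpose is to give a simple proof of the main theorem of \cite{SZ}.

\begin{theorem}[Shvartsman--Zobin]\label{MAIN}
Let $\Omega\subset\RT$ be a bounded simply connected domain, $m\in\N$ and $2<p<\infty$. The following are equivalent:

(i) $\Omega$ is a Sobolev $L^m_p$-extension domain;

(ii) there is $C>0$ such that any $x,y\in\Omega$ are the ends of a rectifiable curve $\gamma\subset\Omega$ with
$$
\int_\gamma\dist(z,\partial\Omega)^{\frac1{1-p}}\,ds(z)\le C\,|x-y|^{\frac{p-2}{p-1}} .
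$$
\end{theorem}

We measure distances in the Euclidean norm. The maximum norm used in \cite{SZ} leads to the same condition (ii). Throughout the paper
$$
\delta(z):=\dist(z,\partial\Omega),\qquad \alpha:=\frac{p-2}{p-1},\qquad p':=\frac p{p-1}.
$$
For $0<\beta<1$, the {\it subhyperbolic length} of a rectifiable curve $\gamma\subset\Omega$ is
$$
\len_\beta(\gamma):=\int_\gamma\delta^{\beta-1}\,ds .
$$
We put
$$
s_\beta(\Omega):=\sup_{x\ne y}\ \inf_\gamma\ \frac{\len_\beta(\gamma)}{|x-y|^\beta},
$$
where $\gamma$ joins $x$ to $y$ in $\Omega$, and call $\Omega$ {\it $\beta$-subhyperbolic} if $s_\beta(\Omega)<\infty$. Thus (ii) says that $\Omega$ is $\alpha$-subhyperbolic.

Two further quantities enter the proof. Let $\Omega\ne\RT$ be simply connected, let $\Gamma_{xy}$ be its hyperbolic geodesic from $x$ to $y$, and set
$$
A_\alpha(\Omega):=\sup_{x\ne y}\frac{\len_\alpha(\Gamma_{xy})}{|x-y|^\alpha}.
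$$
Let $K_p(\Omega)\in[0,\infty]$ be the least $K$ such that
\begin{equation}\label{HOL}
|h(x)-h(y)|\le K\,|x-y|^{1-\frac2p}\,\|h'\|_{L_p(\Omega)},\qquad x,y\in\Omega,
\end{equation}
for every {\it holomorphic} $h$ on $\Omega$ with $h'\in L_p(\Omega)$. Theorem \ref{MAIN} is contained in the following statement.

\begin{theorem}\label{QUANT}
Let $\Omega\neq\RT$ be a simply connected planar domain, bounded or not, and let $m\in\N$, $2<p<\infty$. If one of the numbers $E_{m,p}(\Omega)$, $s_\alpha(\Omega)$, $A_\alpha(\Omega)$, $K_p(\Omega)$ is finite, then so are the others. Moreover,
\begin{equation}\label{BOUNDS}
s_\alpha(\Omega)\le A_\alpha(\Omega)\le C\,E_{m,p}(\Omega)^{\frac p{p-1}}
\quad\text{and}\quad
E_{m,p}(\Omega)\le C\,(1+s_\alpha(\Omega))^N,
\end{equation}
where $C$ and $N$ depend only on $m$ and $p$.
\end{theorem}

In \cite[Theorem 1.5]{SZ} the upper bound for $s_\alpha(\Omega)$ has the exponent $\frac{3p}{p-1}$. That theorem also asserts a linear bound $E_{m,p}(\Omega)\le C(m,p)\,s_\alpha(\Omega)$. An example in Subsection \ref{CONST} shows that the linear bound fails, and the last inequality in \eqref{BOUNDS} replaces it.

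The open-endedness theorem \cite[Theorem 1.6]{SZ} follows from our proof with no extra work.

\begin{theorem}\label{OPEN}
In the setting of Theorem \ref{QUANT}, suppose that $E_{m,p}(\Omega)<\infty$. Then there is $q\in(2,p)$ such that $\Omega$ is $\frac{q-2}{q-1}$-subhyperbolic and is a Sobolev $L^k_r$-extension domain for all $k\in\N$ and $q<r<\infty$.
\end{theorem}

\subsection{Historical remarks}

Subhyperbolic metrics go back to Gehring and Martio \cite{GM}. For $m=1$, Buckley and Koskela \cite{BK} derived condition (ii) from the extension property by cutting the domain into slices. Koskela \cite{K} showed that (ii) gives first order extension for all exponents larger than $p$. Shvartsman \cite{S} reached the exponent $p$ itself, for all $m$ and in all dimensions, by means of a weak self-improvement property of the curve condition. For $p=\infty$ the corresponding results are due to Whitney \cite{W2} and Zobin \cite{Z}. First order extension for $1<p<2$ was characterized by Koskela, Rajala and Zhang \cite{KRZ}.

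The implication (i)$\Rightarrow$(ii) for $m\ge2$ is the contribution of \cite{SZ}, and we know of no other proof of it. It rests on a separation theorem for squares, two chains of squares joining $x$ to $y$, and extension theorems for these chains. The converse implication is taken there from \cite{S}.

Holomorphic functions have been used before to detect the inner geometry of a plane domain. Kaufman and Wu \cite{KW} compared subhyperbolic distances with distances defined by holomorphic functions whose derivatives obey a pointwise bound. Hamilton \cite{H}, and later Stanoyevitch and Stegenga \cite{SS}, showed that the Poincar\'e inequality can be tested on holomorphic functions. The closest relative of our construction is the work of Smith, Stolyarov and Volberg \cite{SSV}, who proved that integration is bounded on $H^\infty(\Omega)$, for simply connected $\Omega$, if and only if the inner diameter of $\Omega$ is finite. They too pass to a strip, use the Lipschitz bound for the logarithm of the derivative of the conformal map, and work with Gaussians, which in their case form an analytic partition of unity. Our Proposition \ref{TEST} is an $L_p$ counterpart of their construction, with a single convolution in place of their approximation theorem.

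\subsection{Our approach: one holomorphic test function}

As in \cite{BK,SZ}, the necessity is proved by finding $f\in L^m_p(\Omega)$ whose derivatives of order $m-1$ change a lot between two given points, and applying Morrey's inequality to an extension of $f$. For $m\ge2$ the obstacle is that these derivatives must satisfy compatibility relations. The obstacle disappears if $\partial_1^{m-1}f$ is prescribed to be a holomorphic function $h$, because in a simply connected domain $h$ has primitives of all orders. Hence
\begin{equation}\label{I1}
K_p(\Omega)\le C(m,p)\,E_{m,p}(\Omega).
\end{equation}
To choose $h$, we move to a strip, take the function on the real axis which is extremal in H\"older's inequality, and make it entire by convolving it with a Gaussian. This gives
\begin{equation}\label{I2}
A_\alpha(\Omega)\le C\,(1+K_p(\Omega))^{p'}
\end{equation}
with an absolute constant $C$. Both inequalities are proved in Section \ref{SEC-NEC}, and together they give the necessity.

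The sufficiency consists of the inequalities
\begin{gather}
K_p(\Omega)\le C(p)\,(1+s_\alpha(\Omega))^{1/p'},\label{I3}\\
E_{m,p}(\Omega)\le C(m,p)\,(1+A_\alpha(\Omega))^{N(m,p)},\label{I4}
\end{gather}
proved in Sections \ref{SEC-SELF} and \ref{SEC-EXT}. Here we follow the plan of \cite{S}: lower the exponent in the curve condition, then use the maximal theorem. The test function shortens this part too. By \eqref{I3} and \eqref{I2}, condition (ii) passes from arbitrary curves to hyperbolic geodesics, in the spirit of the Gehring--Hayman theorem \cite{GH}. Subarcs of geodesics are geodesics, so we are in the easy case of \cite{S}, that of strongly subhyperbolic domains, and the weak self-improvement theorem is not needed.

Nothing from the papers mentioned above is used in the proofs. We rely only on textbook results, chiefly those listed in Subsection \ref{NOT}.

\section{The holomorphic test function and the necessity}\label{SEC-NEC}

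\subsection{Notation and auxiliary facts}\label{NOT}

We write $B(x,r)$ for the closed disc with center $x$ and radius $r$, $\ell(\gamma)$ for the length of $\gamma$, and $|\nabla^kf|$ for the Euclidean norm of the array of all derivatives of order $k$. Constants denoted by $C$ may change from line to line. We use the following classical facts.

\smallskip
(a) {\it The theorems of Bieberbach and Koebe} \cite[Chapter 1]{P}. If $\psi$ is univalent in the open unit disc, then $|\psi''(0)|\le4|\psi'(0)|$, and the image of $\psi$ contains the open disc of radius $|\psi'(0)|/4$ about $\psi(0)$.

\smallskip
(b) {\it Morrey's inequality} \cite[Chapter 4]{EG}. If $2<q<\infty$, $B$ is a disc of radius $r$ and $\nabla u\in L_q(B)$, then $u$ has a continuous representative, and
$$
|u(x)-u(y)|\le C(q)\,r^{1-\frac2q}\|\nabla u\|_{L_q(B)},\qquad x,y\in B.
$$
In particular, for $p>2$ we regard the elements of $L^m_p(\Omega)$ as $C^{m-1}$ functions. This constant $C(q)$, like all later constants depending on $q$, stays bounded when $q$ ranges over a compact subset of $(2,\infty)$.

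\smallskip
(c) {\it The maximal theorem} \cite[Chapter I]{St}. The Hardy--Littlewood maximal operator $\mathcal M$ on $\RT$ satisfies $\|\mathcal Mg\|_{L_\sigma}\le C\frac\sigma{\sigma-1}\|g\|_{L_\sigma}$ for $1<\sigma<\infty$.

\smallskip
Let $\Omega\ne\RT$ be simply connected and let $x,y\in\Omega$ be distinct. The function $\tanh(\pi\zeta/4)$ maps the strip $\Pi:=\{\zeta:|\im\zeta|<1\}$ onto the unit disc. Composing it with a suitably rotated Riemann map, we obtain a conformal map $\vf$ of $\Pi$ onto $\Omega$ and a number $b>0$ with
$$
\vf(0)=x,\qquad\vf(b)=y .
$$
The hyperbolic geodesic is $\Gamma_{xy}=\vf([0,b])$. Each of its subarcs is the hyperbolic geodesic between its own ends.

For real $t$, the open unit disc about $t$ lies in $\Pi$. So (a) gives
\begin{equation}\label{KOEBE}
|\vf''(t)|\le4|\vf'(t)|\quad\text{and}\quad\delta(\vf(t))\ge\tfrac14|\vf'(t)|,\qquad t\in\R .
\end{equation}
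Fix a holomorphic branch of $\log\vf'$ on $\Pi$, and use it to define powers of $\vf'$. By the first inequality in \eqref{KOEBE}, $\log\vf'$ is $4$-Lipschitz on $\R$. Since $|e^z-1|\le e^{|z|}-1$, it follows that
\begin{equation}\label{RATIO}
\left|\frac{\vf'(t)^\sigma}{\vf'(s)^\sigma}-1\right|\le e^{4|t-s|}-1,\qquad s,t\in\R,\quad 0\le\sigma\le1 .
\end{equation}
By the second inequality in \eqref{KOEBE},
\begin{equation}\label{J}
\len_\alpha(\Gamma_{xy})\le4J,\qquad\text{where}\quad J:=\int_0^b|\vf'(t)|^\alpha\,dt .
\end{equation}

\subsection{Construction of the test function}

\begin{proposition}\label{TEST}
Let $2<p<\infty$. If $b\ge\frac1{10}$, then there is a holomorphic function $h$ on $\Omega$ such that
$$
|h(y)-h(x)|\ge\tfrac14\,J\qquad\text{and}\qquad\|h'\|_{L_p(\Omega)}\le C_0\,J^{1/p}.
$$
Here $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\kappa(\zeta):=\lambda\pi^{-1/2}e^{-\lambda^2\zeta^2}$. On $\R$ this function is positive and even, and has integral $1$. We fix an absolute constant $\lambda>0$ so large that
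\begin{equation}\label{LAMBDA}
\int_0^{1/20}\kappa(t)\,dt-\int_\R\kappa(t)\,(e^{4|t|}-1)\,dt\ge\frac14 .
\end{equation}
This is possible because the two integrals tend to $\frac12$ and $0$ as $\lambda\to\infty$. Put
$$
\Phi:=(\vf')^{1-\frac2p},\qquad
v(s):=\frac{|\vf'(s)|^\alpha}{\Phi(s)},\qquad
H(\zeta):=\int_0^b\kappa(\zeta-s)\,v(s)\,ds .
$$
The function $H$ is entire. We define $h$, up to an additive constant, by
$$
(h\circ\vf)'=H\,\Phi\quad\text{on }\Pi .
$$

{\it The norm of $h'$.} We have $|h'\circ\vf|^p\,|\vf'|^2=|H|^p$ on $\Pi$. Also $|v|^p=|\vf'|^\alpha$ on $\R$, because $p(\alpha-1+\frac2p)=\alpha$. Finally, $|\kappa(t+i\tau)|\le e^{\lambda^2}\kappa(t)$ for real $t$ and $|\tau|<1$. A change of variables, followed by Young's inequality on each horizontal line, gives
$$
\int_\Omega|h'|^p=\int_{-1}^1\int_\R|H(t+i\tau)|^p\,dt\,d\tau\le2e^{p\lambda^2}\int_0^b|v(s)|^p\,ds=2e^{p\lambda^2}J .
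$$
So we may take $C_0=2e^{\lambda^2}$.

{\it The increment of $h$.} By Fubini's theorem,
$$
h(y)-h(x)=\int_0^bH(t)\Phi(t)\,dt
=\int_0^b|\vf'(s)|^\alpha\left(\int_0^b\kappa(t-s)\,\frac{\Phi(t)}{\Phi(s)}\,dt\right)ds .
$$
By \eqref{RATIO}, the real part of the inner integral is at least
$$
\int_0^b\kappa(t-s)\,dt-\int_\R\kappa(t)\,(e^{4|t|}-1)\,dt .
$$
For each $s\in[0,b]$, the interval $[0,b]$ contains $[s,s+\frac1{20}]$ or $[s-\frac1{20},s]$. Hence this difference is at least $\frac14$, by \eqref{LAMBDA}, and $\re(h(y)-h(x))\ge J/4$.
\end{proof}

\subsection{Proof of the necessity}

\begin{proof}[Proof of \eqref{I1}]
Let $E_{m,p}(\Omega)<\infty$, and let $h$ be holomorphic on $\Omega$ with $h'\in L_p(\Omega)$. Since $\Omega$ is simply connected, there is a holomorphic $f$ with $f^{(m-1)}=h$. Every partial derivative of $f$ of order $m$ equals $h'$ times a power of $i$. Extending the real and imaginary parts of $f$, we obtain a function $F$ on $\RT$ with $F|_\Omega=f$ and
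$$
\|F\|_{L^m_p(\RT)}\le C(m)\,E_{m,p}(\Omega)\,\|h'\|_{L_p(\Omega)} .
$$
The function $\partial_1^{m-1}F$ equals $h$ on $\Omega$. Morrey's inequality for this function on $B(x,|x-y|)$ is \eqref{HOL} with $K=C(m,p)E_{m,p}(\Omega)$.
\end{proof}

\begin{proof}[Proof of \eqref{I2}]
Let $K:=K_p(\Omega)<\infty$. By \eqref{J} it suffices to estimate $J$. If $b\ge\frac1{10}$, we insert the function of Proposition \ref{TEST} in \eqref{HOL} and get
$$
\tfrac14J\le C_0K\,|x-y|^{1-\frac2p}J^{1/p}.
$$
Since $(1-\frac2p)p'=\alpha$, this means that $J\le(4C_0K)^{p'}|x-y|^\alpha$. Note that $p'<2$.

If $b<\frac1{10}$, then \eqref{RATIO} gives $|\vf'(t)/\vf'(0)-1|\le e^{2/5}-1<\frac12$ on $[0,b]$. Hence $|x-y|=|\int_0^b\vf'(t)\,dt|\ge\frac12b\,|\vf'(0)|$. As $b\le b^\alpha$, we obtain $J\le(\frac32b\,|\vf'(0)|)^\alpha\le3|x-y|^\alpha$.
\end{proof}

Clearly $s_\alpha(\Omega)\le A_\alpha(\Omega)$ and $E_{m,p}(\Omega)\ge1$. So \eqref{I1} and \eqref{I2} give the first part of \eqref{BOUNDS}. This proves the implication (i)$\Rightarrow$(ii) of Theorem \ref{MAIN}.

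\section{Subhyperbolic length and its self-improvement}\label{SEC-SELF}

\subsection{Morrey's inequality along a curve}

The first lemma is a local form of an inequality of Buckley and Stanoyevitch \cite{BS}.

\begin{lemma}\label{CHAIN}
Let $2<q<\infty$ and $\beta=\frac{q-2}{q-1}$. Let $\gamma$ be a rectifiable curve joining $x$ to $y$ in a domain $\Omega\ne\RT$. If $u$ is continuous on $\Omega$ and $\nabla u\in L_{q,loc}(\Omega)$, then
$$
|u(x)-u(y)|\le C(q)\left(\len_\beta(\gamma)+|x-y|^\beta\right)^{1-\frac1q}\|\nabla u\|_{L_q(\Omega\cap B(x,2\ell(\gamma)))} .
$$
\end{lemma}

\begin{proof}
Assume $x\ne y$ and put $z_0=x$. As long as $z_j\ne y$, let $z_{j+1}$ be the last point of $\gamma$ in $B(z_j,\delta(z_j)/4)$, and let $r_j:=|z_{j+1}-z_j|$. Unless $z_{j+1}=y$, we have $r_j=\delta(z_j)/4$. The curve has finite length and $\delta$ is bounded below on it, so $z_n=y$ for some $n$. The discs $B_j:=B(z_j,r_j)$, $0\le j<n$, lie in $\Omega\cap B(x,2\ell(\gamma))$.

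These discs have bounded overlap. Indeed, $|z_j-z_i|\ge\delta(z_i)/4$ for $i<j<n$, by construction, and $z\in B_j$ implies $\frac45\delta(z)\le\delta(z_j)\le\frac43\delta(z)$. So the centers of the discs containing $z$ lie in $B(z,\delta(z)/3)$ and are $\delta(z)/5$-separated. Their number is at most an absolute constant.

For $j\le n-2$, the arc of $\gamma$ from $z_j$ to $z_{j+1}$ starts with a subarc of length $r_j$ on which $\delta\le5r_j$. This subarc contributes at least $r_j^\beta/5$ to $\len_\beta(\gamma)$. The last radius satisfies $r_{n-1}\le\frac54r_{n-2}$ if $n\ge2$, and equals $|x-y|$ if $n=1$. Thus $\sum r_j^\beta\le12\len_\beta(\gamma)+|x-y|^\beta$. By the inequalities of Morrey and H\"older,
$$
|u(x)-u(y)|\le C\sum_jr_j^{1-\frac2q}\|\nabla u\|_{L_q(B_j)}
\le C\Big(\sum_jr_j^\beta\Big)^{1-\frac1q}\Big(\sum_j\int_{B_j}|\nabla u|^q\Big)^{\frac1q},
$$
and the lemma follows.
\end{proof}

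Taking $q=p$, $u=h$ and the infimum over $\gamma$, we obtain \eqref{I3}. In combination with \eqref{I2} this yields

\begin{corollary}\label{GEO}
If $\Omega\ne\RT$ is simply connected, then $A_\alpha(\Omega)\le C(p)\,(1+s_\alpha(\Omega))$.
\end{corollary}

\subsection{Lowering the exponent}

The next lemma is a reverse H\"older inequality. Shvartsman \cite[Section 2]{S} deduces such an estimate from the theory of $A_1$ weights. We give a direct proof by hole filling.

\begin{lemma}\label{RH}
Let $0<\alpha<1$ and $A\ge1$, and put
\begin{equation}\label{BETA}
D:=A^{\frac1{1-\alpha}},\qquad\beta:=\alpha\Big(1-\frac1{4D}\Big).
\end{equation}
Let $w:[0,\ell]\to(0,\infty)$ be $1$-Lipschitz, and suppose that $\int_Iw^{\alpha-1}\le A|I|^\alpha$ for every interval $I\subset[0,\ell]$. Then $\int_0^\ell w^{\beta-1}\le9D^2\ell^\beta$.
\end{lemma}

\begin{proof}
If $w\le\tau$ on an interval $I$, then $|I|\tau^{\alpha-1}\le A|I|^\alpha$, whence
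\begin{equation}\label{LOW}
|I|\le D\tau\qquad\text{and}\qquad\int_Iw^{\alpha-1}\le D\tau^\alpha .
\end{equation}
In particular $\tau_0:=\ell/D\le\max w$. Let $\mu(\tau):=\int_{\{w<\tau\}}w^{\alpha-1}$.

Fix $0<\tau\le\tau_0$, and let $I$ be a component of $\{w<\tau\}$ which meets $\{w<\tau/2\}$. Since $I\ne[0,\ell]$, we have $w=\tau$ at one of its ends. By the Lipschitz condition, $I$ contains an interval of length $\tau/2$ on which $\tau/2\le w<\tau$. The integral of $w^{\alpha-1}$ over that interval is at least $\tau^\alpha/2$, and by \eqref{LOW} this is at least $\frac1{2D}\int_Iw^{\alpha-1}$. Summing over such components, we get
$$
\mu(\tau/2)\le\Big(1-\frac1{2D}\Big)\mu(\tau),\qquad0<\tau\le\tau_0 .
$$
Now $2^{\alpha-\beta}(1-\frac1{2D})\le(1+\frac1{4D})(1-\frac1{2D})\le1-\frac1{4D}$ and $\mu(\tau_0)\le A\ell^\alpha$. Splitting $[0,\ell]$ into the sets $\{w\ge\tau_0\}$ and $\{2^{-j-1}\tau_0\le w<2^{-j}\tau_0\}$, $j\ge0$, we find
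\begin{align*}
\int_0^\ell w^{\beta-1}
&\le\tau_0^{\beta-\alpha}A\ell^\alpha+\sum_{j\ge0}(2^{-j-1}\tau_0)^{\beta-\alpha}\mu(2^{-j}\tau_0)\\
&\le\tau_0^{\beta-\alpha}A\ell^\alpha\,(1+8D)=D^{1-\beta}(1+8D)\,\ell^\beta\le9D^2\ell^\beta.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{SELF}
Let $\Omega\ne\RT$ be simply connected, with $A:=1+A_\alpha(\Omega)<\infty$. Define $D$ and $\beta$ by \eqref{BETA}, and let $\Lambda:=9D^2(3A)^{1/\alpha}$. Then any two distinct points $x,y\in\Omega$ can be joined by a curve $\gamma\subset\Omega$ such that
\begin{equation}\label{CURVE}
\ell(\gamma)\le\Lambda|x-y|\qquad\text{and}\qquad\len_\beta(\gamma)\le\Lambda|x-y|^\beta .
\end{equation}
\end{proposition}

\begin{proof}
If $|x-y|\le\delta(x)/2$, then $\delta\ge|x-y|$ on the segment $[x,y]$, and this segment satisfies \eqref{CURVE}.

Otherwise let $\gamma=\Gamma_{xy}$ and $\ell=\ell(\gamma)$. On $\gamma$ we have $\delta\le\delta(x)+\ell\le3\ell$. Hence $\ell^\alpha/3\le\len_\alpha(\gamma)\le A|x-y|^\alpha$, that is, $\ell\le(3A)^{1/\alpha}|x-y|$. Parametrize $\gamma$ by arc length and let $w=\delta\circ\gamma$. Every subarc of $\gamma$ is a geodesic, and its chord is no longer than the subarc. So Lemma \ref{RH} applies to $w$ and gives $\len_\beta(\gamma)\le9D^2\ell^\beta\le\Lambda|x-y|^\beta$.
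\end{proof}

\section{The extension and the sufficiency}\label{SEC-EXT}

The next proposition is a homogeneous version of results in \cite{K,S}. We prove it by Whitney's method \cite{W1,W2}. Stopping the construction at a small scale $\ve$ spares us any discussion of boundary values.

\begin{proposition}\label{EXT}
Let $2<q<p<\infty$, $\beta=\frac{q-2}{q-1}$ and $\Lambda\ge1$. Let $\Omega\ne\RT$ be a domain in which any two distinct points can be joined by a curve satisfying \eqref{CURVE}. Then for every $m\in\N$
$$
E_{m,p}(\Omega)\le C(m,q)\,\Lambda^{m+2}\,\frac p{p-q}.
$$
\end{proposition}

In the next two subsections we assume the hypotheses of the proposition, and $C$ depends only on $m$ and $q$.

\subsection{Comparison of Taylor polynomials}

Fix $f\in L^m_p(\Omega)$. For $x\in\Omega$ let $P_x$ be the Taylor polynomial of $f$ at $x$ of degree $m-1$. Let $g:=|\nabla^mf|$ on $\Omega$ and $g:=0$ elsewhere, and put $G:=(\mathcal M(g^q))^{1/q}$. The maximal theorem with $\sigma=p/q$ gives
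\begin{equation}\label{MAX}
\|G\|_{L_p(\RT)}\le C\,\frac p{p-q}\,\|f\|_{L^m_p(\Omega)} .
\end{equation}

\begin{lemma}\label{TAYLOR}
Let $z\in\RT$, $r>0$ and $x,y\in\Omega\cap B(z,r)$. Then
$$
|\nabla^k(P_y-P_x)(z)|\le C\Lambda^{m+2}\,r^{m-k}\,G(z),\qquad0\le k\le m .
$$
\end{lemma}

\begin{proof}
We may assume that $x\ne y$ and $k<m$. Join $x$ to $y$ by a curve $\gamma\subset\Omega$ of length at most $2\Lambda r$, and let $R:=f-P_x$. Take a point $a\ne x$ on $\gamma$. By \eqref{CURVE}, the points $x$ and $a$ are joined by a curve of length at most $2\Lambda^2r$ whose $\len_\beta$ is at most $\Lambda(2\Lambda r)^\beta$. We apply Lemma \ref{CHAIN} to this curve and to the derivatives of $f$ of order $m-1$. Since $B(x,4\Lambda^2r)\subset B(z,5\Lambda^2r)$, we get
$$
|\nabla^{m-1}R(a)|\le C\Lambda^{1-\frac1q}(\Lambda r)^{1-\frac2q}\|g\|_{L_q(B(z,5\Lambda^2r))}\le C\Lambda^3r\,G(z).
$$
The derivatives of $R$ of order at most $m-1$ vanish at $x$. Repeated integration along $\gamma$ therefore gives
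$$
|\nabla^j(P_y-P_x)(y)|=|\nabla^jR(y)|\le C(\Lambda r)^{m-1-j}\Lambda^3r\,G(z),\qquad0\le j\le m-1 .
$$
It remains to expand the polynomial $P_y-P_x$ about $y$ and to use $|z-y|\le r$.
\end{proof}

\subsection{Proof of Proposition \ref{EXT}}

Fix $0<\ve<1$ and let $\rho(z):=\ve+\dist(z,\Omega)$, a $1$-Lipschitz function on $\RT$. Choose a maximal family of pairwise disjoint discs $B(z_j,\rho_j/20)$, where $\rho_j:=\rho(z_j)$. For any $z$, maximality gives an index $j$ with $20|z-z_j|\le\rho(z)+\rho_j\le2\rho_j+|z-z_j|$. So the discs $B(z_j,\rho_j/4)$ cover $\RT$. Furthermore,
\begin{equation}\label{COMP}
\tfrac23\rho(z)\le\rho_j\le2\rho(z)\qquad\text{for }z\in B(z_j,\rho_j/2).
\end{equation}
Comparing areas, we see that the discs $B(z_j,\rho_j/2)$ form a locally finite family with bounded overlap. Normalizing standard bump functions, we obtain a smooth partition of unity $\{\psi_j\}$ on $\RT$ such that $\psi_j$ is supported in $B(z_j,\rho_j/2)$ and $|\nabla^k\psi_j|\le C\rho_j^{-k}$ for $k\le m$.

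For every $z\in\RT$ pick $a(z)\in\Omega\cap B(z,\rho(z))$, with $a(z)=z$ when $z\in\Omega$. Define
$$
F_\ve:=\sum_j\psi_j\,P_{a(z_j)}\in C^\infty(\RT).
$$
Fix $z$ and let $P:=P_{a(z)}$, so that $F_\ve-P=\sum_j\psi_j\,(P_{a(z_j)}-P)$. If $z$ is in the support of $\psi_j$, then $a(z_j)$ and $a(z)$ lie in $B(z,3\rho(z))$, by \eqref{COMP}. Lemma \ref{TAYLOR} and the Leibniz rule give
$$
|\nabla^k(F_\ve-P)(z)|\le C\Lambda^{m+2}\rho(z)^{m-k}\,G(z),\qquad0\le k\le m .
$$
We use this first with $k=m$, and then with $k=0$ and $z\in\Omega$, in which case $P(z)=f(z)$ and $\rho(z)=\ve$. The result is
\begin{equation}\label{TWO}
|\nabla^mF_\ve|\le C\Lambda^{m+2}G\ \text{ on }\RT,\qquad
|F_\ve-f|\le C\Lambda^{m+2}\ve^m\,G\ \text{ on }\Omega .
\end{equation}

Fix a disc $B_0\subset\Omega$. For each disc $B\supset B_0$, Poincar\'e's inequality bounds the $W^m_p(B)$-norm of $F_\ve$ by a multiple of $\|\nabla^mF_\ve\|_{L_p(B)}+\|F_\ve\|_{L_p(B_0)}$. By \eqref{TWO} this is bounded independently of $\ve$. Hence, along some sequence $\ve\to0$, the functions $F_\ve$ converge weakly in $W^m_p(B)$, for every $B$, to a function $F$. By \eqref{TWO} again, $F=f$ on $\Omega$ and $\|F\|_{L^m_p(\RT)}\le C\Lambda^{m+2}\|G\|_{L_p(\RT)}$. Together with \eqref{MAX}, this proves the proposition.\qed

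\subsection{Proofs of Theorems \ref{MAIN} and \ref{QUANT}}\label{END}

Only \eqref{I4} remains to be proved. Let $A=1+A_\alpha(\Omega)<\infty$, take $D,\beta,\Lambda$ from Proposition \ref{SELF}, and let $q:=1+\frac1{1-\beta}$, so that $\beta=\frac{q-2}{q-1}$. Since $\frac34\alpha\le\beta<\alpha$, the exponent $q$ lies in a compact subset of $(2,\infty)$ which depends only on $p$. Also
$$
p-q=\frac1{1-\alpha}-\frac1{1-\beta}\ge\alpha-\beta=\frac\alpha{4D}.
$$
Proposition \ref{EXT} gives $E_{m,p}(\Omega)\le C(m,p)\Lambda^{m+2}D$. As $D=A^{p-1}$ and $\Lambda=9D^2(3A)^{1/\alpha}$, this is \eqref{I4}.

Corollary \ref{GEO} and \eqref{I4} give the last inequality in \eqref{BOUNDS}, and with it the implication (ii)$\Rightarrow$(i) of Theorem \ref{MAIN}. Inequalities \eqref{I1}--\eqref{I4} and $s_\alpha(\Omega)\le A_\alpha(\Omega)$ show that the four quantities in Theorem \ref{QUANT} are finite or infinite together. Both theorems are proved.\qed

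\section{Further results and comments}

\subsection{The open-endedness property}

\begin{proof}[Proof of Theorem \ref{OPEN}]
By Theorem \ref{QUANT}, $A_\alpha(\Omega)<\infty$. Let $q\in(2,p)$ be as in Subsection \ref{END}. Proposition \ref{SELF} shows that $\Omega$ is $\frac{q-2}{q-1}$-subhyperbolic. It also shows that Proposition \ref{EXT} applies with any $r\in(q,\infty)$ in place of $p$ and any $k\in\N$ in place of $m$.
\end{proof}

\subsection{The exponents in Theorem \ref{QUANT}}\label{CONST}

{\it For $m=1$ the exponent $\frac p{p-1}$ cannot be lowered.} Let $\Omega=(0,1)\times(0,1/n)$. Since $\delta\le1/n$, we have $s_\alpha(\Omega)\ge c\,n^{1/(p-1)}$ with $c=c(p)>0$. Repeated reflection in the horizontal sides extends any $f\in L^1_p(\Omega)$ to the unit square and multiplies its seminorm by $n^{1/p}$. Hence $E_{1,p}(\Omega)\le C(p)\,n^{1/p}$.

\medskip
{\it There is no bound of the form $E_{m,p}(\Omega)\le C(m,p)\,s_\alpha(\Omega)$.} Write $z=\xi+i\eta$. For $0<\ve<\frac12$ let
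$$
\Omega_\ve:=(-2,2)^2\setminus\big([0,2)\times[-\ve,\ve]\big).
$$
This domain is the union of the L-shaped domains $U_\pm:=\{z\in\Omega_\ve:\xi<0\text{ or }\pm\eta>0\}$. They are bi-Lipschitz images of a disc, uniformly in $\ve$, so $s_\alpha(U_\pm)\le C(p)$. Two points which do not lie in a common $U_\pm$ are at distance at least $2\ve$. They can be joined through the point $-1\in U_+\cap U_-$ by a curve with $\len_\alpha\le C(p)$. Therefore $s_\alpha(\Omega_\ve)\le C(p)\,\ve^{-\alpha}$.

Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Let $f:=\chi(\xi)\eta^{m-1}$ for $\eta>0$ and $f:=0$ for $\eta\le0$. Then $f$ is smooth on $\Omega_\ve$, with $L^m_p$-seminorm bounded independently of $\ve$. If $F$ extends $f$, then $\partial_\eta^{m-1}F$ increases by $(m-1)!$ across the gap whenever $1<\xi<2$. Thus
$$
(m-1)!\le\int_1^2\!\int_{-\ve}^{\ve}|\partial_\eta^mF|\,d\eta\,d\xi\le(2\ve)^{1-\frac1p}\,\|F\|_{L^m_p(\RT)} .
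$$
Since $1-\frac1p>\alpha$, the ratio $E_{m,p}(\Omega_\ve)/s_\alpha(\Omega_\ve)$ tends to infinity as $\ve\to0$.

\subsection{Reduction to the first order for all $1<p<\infty$}

Holomorphic primitives also give the following fact, which was not used above: {\it if $\Omega\subset\RT$ is bounded and simply connected and $1<p<\infty$, then $E_{1,p}(\Omega)\le C(m,p)\,E_{m,p}(\Omega)$.} The proof uses the Cauchy transform, in the spirit of \cite{H}.

Given $u\in L^1_p(\Omega)$, let $w$ be the Cauchy transform of $\bar\partial u$ extended by zero. By the Calder\'on--Zygmund theorem, $\|\nabla w\|_{L_p(\RT)}\le C(p)\|\nabla u\|_{L_p(\Omega)}$. By Weyl's lemma, $h:=u-w$ is holomorphic on $\Omega$, and $\|h'\|_{L_p(\Omega)}\le C(p)\|\nabla u\|_{L_p(\Omega)}$. Construct $F$ from $h$ as in the proof of \eqref{I1}. Then $\re(w+\partial_1^{m-1}F)$ extends the real function $u$ with the required bound.

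\end{document}
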